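\documentclass[11pt]{amsart}

\usepackage{a4wide, amsmath, amsfonts, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\allowdisplaybreaks[2]

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qv}[1]{\langle #1 \rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
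\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sN}{\mathsf{N}}

\title[Uniform-in-time chaos for the Hegselmann--Krause model]{Uniform-in-time propagation of chaos for the Hegselmann--Krause model with environmental noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Hegselmann--Krause opinion dynamics on the real line, driven by state-dependent idiosyncratic noises and by an environmental noise. We prove that the empirical measure of $N$ agents, tested against any bounded measurable function, differs from the solution of the stochastic Fokker--Planck equation by $O(1/N)$ in mean square, uniformly over all times. This rate is optimal. The discontinuous force is not regularized, there is no confinement or smallness condition, and the initial law is arbitrary. We also show that the conditional law of $m$ agents stays within $O(m^2/N)$ of the product law in total variation. The proof combines dispersion estimates with a cluster expansion that converges on an infinite time interval.
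\end{abstract}

\maketitle

\section{Introduction}

In a bounded confidence model of opinion formation, an agent listens only to agents whose opinions are already close to its own. The best known example is due to Hegselmann and Krause \cite{HK}. Its noisy versions form long-lived clusters, and these are usually studied through the mean-field equation, see e.g.\ \cite{WLEC}. It therefore matters for how long this equation describes a large but finite population.

We answer this question for the model with environmental noise of Chen, Nikolaev and Pr\"omel \cite{CNP}. The opinions of $N\ge2$ agents solve
\begin{equation}\label{eq:X}
 \dd X^i_t=-\frac1{N-1}\sum_{j\ne i}k(X^i_t-X^j_t)\dd t+\sigma(t,X^i_t)\dd B^i_t+\nu\dd W_t,\qquad X^i_0=\zeta_i,
\end{equation}
where $W,B^1,B^2,\dots$ are independent Brownian motions and the $\zeta_i$ are i.i.d.\ with law $\rho_0$. The Hegselmann--Krause force is $k(x)=x\one_{[-R,R]}(x)$. The limiting dynamics is the conditional McKean--Vlasov equation
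\begin{equation}\label{eq:Y}
 \dd Y^i_t=-(k*\rho_t)(Y^i_t)\dd t+\sigma(t,Y^i_t)\dd B^i_t+\nu\dd W_t,\quad Y^i_0=\zeta_i,\quad \rho_t=\mathrm{Law}(Y^i_t\,|\,\cF^W_t),
\end{equation}
whose conditional law solves the stochastic Fokker--Planck equation
\[
 \dd\rho_t=\tfrac12\partial_x^2\big((\sigma^2+\nu^2)\rho_t\big)\dd t+\partial_x\big((k*\rho_t)\rho_t\big)\dd t-\nu\,\partial_x\rho_t\dd W_t .
\]
The propagation of chaos result \cite[Theorem~5.5]{CNP} concerns the system in which $k$ is replaced by a smooth approximation $k^\tau$. For $\varphi\in C_c^\infty(\R)$ and $t\le T$, it bounds the mean-square error of the empirical measure tested against $\varphi$ by a multiple of
\[
 N^{-1}+(N\tau)^{-1}e^{CT/\tau}+\|k^\tau-k\|_{L^2}^2 .
\]
This gives at best a logarithmic rate in $N$. It also requires $\rho_0\in W^{2,2}(\R)$ and an a priori assumption on $\rho$, which is verified in \cite{CNP} for short times, small data or strong noise.

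Our goal is to obtain the optimal rate for \eqref{eq:X} itself, on the whole time axis and without these hypotheses. Let $\Pi^N_t=\frac1N\sum_i\delta_{X^i_t}$. For bounded, non-degenerate $\sigma$, Theorem~\ref{thm:main} states that, almost surely,
\begin{align}
 \sup_{t\ge0}\ \E\big(|\qv{\Pi^N_t-\rho_t,\varphi}|^2\,\big|\,\cF^W_t\big)&\le\frac{C\|\varphi\|_\infty^2}{N},\label{eq:main1}\\
 \sup_{t\ge0}\ \big\|\mathrm{Law}(X^1_t,\dots,X^m_t\,|\,\cF^W_t)-\rho_t^{\otimes m}\big\|_{\mathrm{TV}}&\le\frac{Cm^2}{N}\label{eq:main2}
\end{align}
for all bounded Borel functions $\varphi$ and all $m\le N$. The force may be any bounded odd function with compact support. The constant depends only on the size and range of $k$ and on the upper and lower bounds for $\sigma^2$.

On bounded time intervals, much is known. Lipschitz forces with environmental noise are treated by Coghi and Flandoli \cite{CF}. The closest result for our model is due to Nikolaev \cite{Ni}. He extends the entropy method of Jabin and Wang \cite{JW} to environmental noise and kernels in $L^2\cap L^\infty$, and obtains the total variation rate $\sqrt{m/N}$. His divergence condition means in dimension one that $\sigma$ does not depend on $x$. Without environmental noise, Lacker \cite{La23} proved the sharp rate $m/N$ for bounded forces; see \cite{GGP,JM} for results with non-constant diffusion coefficients. The uniform-in-time results known to us need a stabilizing mechanism. This can be confinement or a compact state space, together with a smallness or stability condition \cite{LLF,DT,CRT}, attraction at large distances \cite{DEGS}, or the structure of Riesz flows \cite{RS23,RS24}. None of these is present in \eqref{eq:X}. Moreover, two diffusions on the line spend a time of order $\sqrt T$ within distance $R$ of each other up to time $T$. Estimates that charge a fixed cost to every encounter therefore cannot be uniform in $T$.

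Our first contribution is a dispersion estimate for the Fokker--Planck equation, which shows that clusters dissolve however strong the attraction is. For constant $\sigma$, decay results of this kind were obtained from the free energy by Carrillo, G\'omez-Castro, Yao and Zeng \cite{CGYZ}. For state-dependent $\sigma$ no free energy is available. We use instead an exponential of the distribution function, a device that is classical for local equations with quadratic gradient terms \cite{LSU}.

Our second contribution is a Lyapunov function for the particle system. It shows that a dispersed population remains dispersed forever, except on an event whose probability is exponentially small in $N$.

Our third contribution is a cluster expansion around dispersed configurations that converges uniformly in time. Since $k$ is odd, an encounter moves two agents in opposite directions. By Nash's theorem \cite{Na}, its effect after a time $\tau$ is of order $\tau^{-1/2-\alpha/2}$ for some $\alpha>0$, and this beats the number of encounters. Expansions over interaction trees, and the error $m^2/N$ caused by recollisions, are classical on bounded time intervals \cite{GM,PPS}. Dual hierarchies are used in \cite{BDJ,KJ}.

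The order in $N$ is optimal in both \eqref{eq:main1} and \eqref{eq:main2}. We do not obtain the linear dependence on $m$ that \cite{La23} gives on bounded intervals, and we do not treat forces that are not odd.

\medskip
\noindent\textbf{Organization of the paper:} Section~\ref{sec:model} fixes the setting and removes the environmental noise by conditioning. Sections~\ref{sec:FP} and~\ref{sec:particles} contain the dispersion estimates for the Fokker--Planck equation and for the particle system. The cluster expansion is constructed in Section~\ref{sec:cluster}. The main theorem and a multi-dimensional version are proved in Section~\ref{sec:limit}.

\section{Hegselmann--Krause model}\label{sec:model}

This section reduces the problem to a system without environmental noise and records the linear estimates that we need.

\subsection{The model with frozen environmental noise}

The initial law $\rho_0$ is any probability measure on $\R$, the $\zeta_i$ are independent of the Brownian motions, and $\nu\in\R$ is arbitrary. We write $(\cF^W_t)$ for the augmented filtration of $W$.

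\begin{assumption}\label{ass}
There are constants $\kappa,R>0$ and $0<\lambda\le\Lambda$ such that:
\begin{enumerate}[label=(\roman*)]
\item $k$ is an odd Borel function with $|k|\le\kappa\one_{[-R,R]}$;
\item $\sigma\colon[0,\infty)\times\R\to\R$ is Borel, $2\lambda\le\sigma^2\le2\Lambda$, and $\sigma(t,\cdot)$ is Lipschitz continuous, uniformly on bounded time intervals.
\end{enumerate}
\end{assumption}

The upper bound on $\sigma$ is not listed in \cite[Assumption~2.1]{CNP}, but it is used in the proofs there. Throughout, $c,C>0$ denote constants that depend only on $\kappa,R,\lambda,\Lambda$. We write $\|\cdot\|$ for the total variation norm, which is the $L^1$-norm on functions. We set
\[
 K=-k,\qquad\eps=\frac1{N-1},\qquad\chi=\one_{[-R,R]},\qquad[N]=\{1,\dots,N\}.
\]

Given a continuous path $\gamma$, let $a(t,x)=\frac12\sigma(t,x+\nu\gamma_t)^2\in[\lambda,\Lambda]$. Conditionally on $W=\gamma$, the shifted system $(X^i-\nu W)_{i\le N}$ has the generator
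\begin{equation}\label{eq:gen}
 \cL_t=\sum_i a(t,x_i)\partial_i^2+\eps\sum_{i\ne j}K(x_i-x_j)\partial_i
 =\sum_i a(t,x_i)\partial_i^2+\eps\sum_{i<j}K(x_i-x_j)(\partial_i-\partial_j).
\end{equation}
The processes $Y^i-\nu W$ become independent McKean--Vlasov diffusions, whose law solves
\begin{equation}\label{eq:FP}
 \partial_t\rho=\partial_x^2(a\rho)-\partial_x\big((K*\rho)\rho\big).
\end{equation}
We call these the frozen equations.

Both are well posed for standard reasons. An SDE with bounded Borel drift and a bounded, uniformly non-degenerate, spatially Lipschitz diffusion matrix has a unique strong solution \cite{Ve}. Let $\mathcal T(\mu)_t$ be the law at time $t$ of the solution with drift $K*\mu_t$. Girsanov's theorem and Pinsker's inequality give
\[
 \|\mathcal T(\mu)_t-\mathcal T(\tilde\mu)_t\|^2\le C\int_0^t\|\mu_s-\tilde\mu_s\|^2\dd s .
\]
Hence the Picard iteration converges to a unique fixed point, cf.\ \cite{La18}, and its value at time $t$ is a Borel function of $\gamma|_{[0,t]}$. Inserting $\gamma=W$ and translating by $\nu W_t$ gives the solutions of \eqref{eq:X} and \eqref{eq:Y} on $[0,\infty)$. It also gives the versions of the conditional laws that we use.

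From now on $X=(X^1,\dots,X^N)$, $Y=(Y^1,\dots,Y^N)$ and $\rho$ refer to the frozen equations, and $f^{N,m}_t$ is the law of $(X^1_t,\dots,X^m_t)$. We also assume that $a\in C_b^\infty$ and $K,\rho_0\in C_c^\infty$. No constant depends on this regularity, which is removed in the last step of the proof of Theorem~\ref{thm:main}.

\subsection{The free motion and basic definitions}

The \emph{free motion} is the diffusion with generator $a(t,x)\partial_x^2$. Let $p_{s,x}(t)\in L^1(\R)$ be its density at time $t$ when started from $x$ at time $s$, and let $p'_{s,x}(t)=\partial_xp_{s,x}(t)$. A family $(g(t))_{t>s}$ in $L^1(\R)$ is a \emph{free flow} if $g(t)=\int g(r,z)p_{r,z}(t)\dd z$ for $s<r<t$. Both $p_{s,x}$ and $p'_{s,x}$ are free flows. The following estimates are classical in one space dimension.

\begin{lemma}\label{lem:free}
There is $\alpha=\alpha(\lambda,\Lambda)\in(0,1)$ with the following property. Set
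\[
 w_1(\tau)=\tau^{-1/2},\qquad w_2(\tau)=\min(1,\tau^{-\alpha/2}),\qquad\omega=w_1w_2 .
\]
Then, for $|x-y|\le R$ and $\tau=t-s>0$,
\[
 \|p'_{s,x}(t)\|\le Cw_1(\tau),\quad\|p_{s,x}(t)-p_{s,y}(t)\|\le Cw_2(\tau),\quad\|p'_{s,x}(t)-p'_{s,y}(t)\|\le C\omega(\tau).
\]
\end{lemma}

\begin{proof}
Run two free motions from $x$ and $y$ independently until they meet, and together afterwards. Before they meet, their difference is a continuous martingale whose quadratic variation grows at rate at least $4\lambda$. They therefore fail to meet by time $t$ with probability at most $C|x-y|\tau^{-1/2}$. This proves the first two bounds.

For $\varphi\in C_c^\infty(\R)$, the function $v(r,x)=\qv{p'_{r,x}(t),\varphi}$ solves the divergence form equation $\partial_rv+\partial_x(a\partial_xv)=0$. On $[s,s+\tau/2]\times\R$ it is bounded by $M=C\tau^{-1/2}\|\varphi\|_\infty$. Nash's H\"older estimate \cite{Na}, whose constants depend only on $\lambda$ and $\Lambda$, gives $|v(s,x)-v(s,y)|\le CM(|x-y|/\sqrt\tau)^\alpha$. This is the third bound for $\tau\ge1$. For $\tau\le1$ it follows from the first.
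\end{proof}

Encounters will be measured against $\theta(\tau)=\min(\tau,\tau^{1/2+\alpha/4})$. This function is increasing, it satisfies $\theta(2\tau)\le2\theta(\tau)$ and $\theta(\tau)\ge\min(\tau,\sqrt\tau)$, and
\begin{equation}\label{eq:sum}
 \sum_{j\in\mathbb Z}\omega(2^j)\theta(2^j)\le C .
\end{equation}
By a dyadic decomposition, every function $\pi\ge0$ with $\int_J\pi\le\theta(|J|)$ for all intervals $J$ satisfies
\begin{equation}\label{eq:conv}
 \int_{-\infty}^t\omega(t-u)\pi(u)\dd u\le C .
\end{equation}

\section{Dispersion for the Fokker--Planck equation}\label{sec:FP}

In this section we show that the solution of \eqref{eq:FP} spreads out within a time that does not depend on $\rho_0$. We first observe that a cluster always leaks mass into its neighbourhood.

\begin{lemma}\label{lem:leak}
For every $\eta>0$ there is $c_0=c_0(\eta,\kappa,R,\lambda,\Lambda)>0$ with the following property. If $t\ge1$ and $\rho_t([y-R,y+R])\ge\eta$, then $\rho_t(I)\ge c_0$ for every interval $I\subset[y,y+3R]$ of length $R$.
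\end{lemma}

\begin{proof}
Since $\E|Y^1_t-Y^1_{t-1}|\le C$, there is $L=L(\eta)$ with $\P(|Y^1_{t-1}-y|\le L)\ge\eta/2$. On this event, let $\ell$ be the affine path on $[t-1,t]$ from $Y^1_{t-1}$ to the midpoint of $I$. The drift of $Y^1-\ell$ is bounded by $b=\kappa+L+3R$.

The $C^2$-function $f(z)=(R^2/4-z^2)_+^3$ satisfies $af''-b|f'|\ge-C'f$ for all $a\in[\lambda,\Lambda]$ and some $C'$. Indeed, $af''$ is positive and dominates $b|f'|$ near the ends of the support. It\^o's formula gives $\E(f(Y^1_t-\ell_t)\,|\,Y^1_{t-1})\ge e^{-C'}f(0)$ on the above event. Hence $\rho_t(I)\ge e^{-C'}\eta/2$.
\end{proof}

\begin{proposition}\label{prop:disp}
For all $T\ge1$ we have $\int_1^T\|\rho_t\|_{L^2}^2\dd t\le C\sqrt T$.
\end{proposition}

\begin{proof}
\textit{Step 1.} Define
\[
 \Sigma_t(x)=\iint_{y<x<z}K(z-y)\rho_t(y)\rho_t(z)\dd y\dd z,\qquad Q=a\rho+\Sigma,\qquad F_t(x)=\int_{-\infty}^x\rho_t .
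\]
Since $K$ is odd, $\partial_x\Sigma=-(K*\rho)\rho$. Thus \eqref{eq:FP} reads $\partial_tF=\partial_xQ$. Moreover,
\begin{equation}\label{eq:stress}
 |\Sigma_t(x)|\le\kappa\,\rho_t([x-R,x])\,\rho_t([x,x+R]),\qquad\|Q_t\|\le\Lambda+\kappa R .
\end{equation}
The function $q=\int_1^TQ_t\dd t$ satisfies $\|q\|\le CT$, $q'=F_T-F_1$ and $\|q''\|\le2$. Taylor's formula gives $\|q'\|\le2\|q\|/\ell+\ell\|q''\|/2$ for every $\ell>0$. Taking $\ell=\sqrt T$, we get
\begin{equation}\label{eq:W1}
 \|F_T-F_1\|\le C\sqrt T .
\end{equation}

\textit{Step 2.} We claim that there is $\beta=\beta(\kappa,R,\lambda,\Lambda)>0$ such that, at every time $t\ge1$,
\begin{equation}\label{eq:absorb}
 \int e^{\beta F}\rho\,|\Sigma|\dd x\le\frac\lambda2\int e^{\beta F}\rho^2\dd x .
\end{equation}
For $j\in\mathbb Z$ let $I_j=[jR,(j+1)R)$ and
\[
 M_j=\rho(I_{j-1}\cup I_j),\qquad E_j=\int_{I_j}e^{\beta F}\rho^2,\qquad J_j=\int_{I_j}e^{\beta F}\rho\,|\Sigma| .
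\]
As $F$ is increasing, \eqref{eq:stress} gives $e^{\beta F(x)/2}|\Sigma(x)|\le\kappa M_j\int_{I_j\cup I_{j+1}}e^{\beta F/2}\rho$ for $x\in I_j$. By the Cauchy--Schwarz inequality,
\[
 J_j\le\kappa M_j\Big(\int_{I_j\cup I_{j+1}}e^{\beta F/2}\rho\Big)^2\le2\kappa RM_j(E_j+E_{j+1}).
\]
So $J_j\le\frac\lambda8(E_j+E_{j+1})$ whenever $M_j\le\eta:=\lambda/(16\kappa R)$, for any $\beta$.

If $M_j>\eta$, Lemma~\ref{lem:leak} shows that both $I_{j+1}$ and $I_{j+2}$ have mass at least $c_0$. Then
\[
 J_j\le\kappa e^{\beta F((j+1)R)},\qquad E_{j+2}\ge R^{-1}c_0^2\,e^{\beta c_0}e^{\beta F((j+1)R)} .
\]
We fix $\beta$ so large that these bounds imply $J_j\le\frac\lambda4E_{j+2}$. Summing over $j$ proves \eqref{eq:absorb}.

\textit{Step 3.} For $t\ge1$, integration by parts and \eqref{eq:absorb} give
\[
 \frac{\mathrm d}{\mathrm dt}\int\big(e^{\beta F_t}-e^{\beta F_1}\big)\dd x=-\beta^2\int e^{\beta F_t}\rho_tQ_t\dd x\le-\frac{\lambda\beta^2}2\|\rho_t\|_{L^2}^2 .
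\]
We integrate over $[1,T]$ and use $|e^{\beta F_T}-e^{\beta F_1}|\le\beta e^\beta|F_T-F_1|$ together with \eqref{eq:W1}.
\end{proof}

\section{Dispersion for the interacting particle system}\label{sec:particles}

We next show that a dispersed configuration stays dispersed, and we count the encounters between agents. For $x\in\R^N$, $t>s$ and a measure $\mu$ on $\R$, let
\[
 \mu_x=\mu_x^{s,s}=\frac1N\sum_i\delta_{x_i},\qquad\mu_x^{s,t}=\frac1N\sum_ip_{s,x_i}(t),\qquad\fm(\mu)=\sup_y\mu([y-R,y+R]).
\]
We use the second form of \eqref{eq:gen} as follows. If $|(\partial_i-\partial_j)G(x)|\le G_i$ for all $i\ne j$ with $|x_i-x_j|\le R$, then
\begin{equation}\label{eq:pair}
 \Big|\cL_tG(x)-\sum_ia(t,x_i)\partial_i^2G(x)\Big|\le2\kappa\,\fm(\mu_x)\sum_iG_i .
\end{equation}

Fix the smallest integer $n_*$ with $\lambda(n_*-1)\ge4\Lambda+1$. For $y\in\R^{n_*}$ with arithmetic mean $\bar y$, and for $x\in\R^N$ with $N\ge n_*$, define
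\[
 \Theta(y)=\Big(1+\sum_{l=1}^{n_*}(y_l-\bar y)^2\Big)^{-1},\qquad\cD(x)=\binom N{n_*}^{-1}\sum_{|A|=n_*}\Theta(x_A).
\]
Here $A$ runs over subsets of $[N]$ and $x_A=(x_i)_{i\in A}$. Small values of $\cD$ indicate a dispersed configuration.

\begin{lemma}\label{lem:lyap}
There are constants $\eta_0,c,C>0$ such that, for $N\ge n_*$ and $x\in\R^N$:
\begin{enumerate}[label=(\roman*)]
\item $\fm(\mu_x^{s,t})^{n_*}\le C(\cD(x)+N^{-1})$ for all $t\ge s$;
\item $\cL_te^{cN\cD}(x)\le0$ for all $t$, provided $\fm(\mu_x)\le\eta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\partial_l\Theta=-2(y_l-\bar y)\Theta^2$ and $\partial_l^2\Theta=-2(1-1/n_*)\Theta^2+8(y_l-\bar y)^2\Theta^3$. Hence
\begin{equation}\label{eq:Theta}
 |\partial_l\Theta|\le\Theta,\qquad|\partial_l^2\Theta|\le8\Theta^2,\qquad\sum_la(t,y_l)\partial_l^2\Theta\le\big(8\Lambda-2\lambda(n_*-1)\big)\Theta^2\le-2\Theta^2 .
\end{equation}
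By the last inequality, $\qv{(\mu_x^{s,t})^{\otimes n_*},\Theta}\le\qv{\mu_x^{\otimes n_*},\Theta}\le\cD(x)+n_*^2/N$. Since $\Theta\ge(1+n_*R^2)^{-1}$ on every cube $[z-R,z+R]^{n_*}$, this proves (i).

For (ii), let $\cE_i=\binom N{n_*}^{-1}\sum_{A\ni i}\Theta(x_A)^2$ and $\cE=n_*^{-1}\sum_i\cE_i$. By \eqref{eq:Theta}, $\sum_ia(t,x_i)\partial_i^2\cD\le-2\cE$. Suppose that $|x_i-x_j|\le R$. If $A$ contains both $i$ and $j$, then $|(\partial_i-\partial_j)\Theta(x_A)|\le2R\Theta(x_A)^2$. The sets containing exactly one of them come in pairs $A'\cup\{i\}$, $A'\cup\{j\}$, and \eqref{eq:Theta} gives
\[
 |\partial_1\Theta(x_i,x_{A'})-\partial_1\Theta(x_j,x_{A'})|\le8Re^{2R}\,\Theta(x_i,x_{A'})^2 .
\]
Thus $|(\partial_i-\partial_j)\cD|\le C\cE_i$. By \eqref{eq:pair}, $\cL_t\cD\le-\cE$ if $\fm(\mu_x)\le\eta_0$ and $\eta_0$ is small.

The Cauchy--Schwarz inequality gives $|\partial_i\cD|^2\le n_*\cE_i/N$. Therefore
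\[
 \cL_te^{cN\cD}=cNe^{cN\cD}\Big(\cL_t\cD+cN\sum_ia(t,x_i)|\partial_i\cD|^2\Big)\le cNe^{cN\cD}(-1+c\Lambda n_*^2)\,\cE ,
\]
and we take $c=1/(\Lambda n_*^2)$.
\end{proof}

Encounters are counted by $\cC(x)=N^{-2}\sum_{i<j}e^{-|x_i-x_j|}$.

\begin{lemma}\label{lem:enc}
After decreasing $\eta_0$, the following holds for all $N\ge2$. Start $X$ at time $s$ from any point, and let $\ft$ be a stopping time such that $\fm(\mu_{X_t})\le\eta_0$ for $s\le t<\ft$. Then, for every interval $J\subset[s,\infty)$,
\[
 \E\int_J\one_{\{t<\ft\}}\cC(X_t)\dd t\le C\min(|J|,|J|^{1/2}).
\]
For $K=0$ the estimate holds with $\ft=\infty$.
\end{lemma}

\begin{proof}
Since $\cC\le1$, we may assume that $\ell:=|J|^{1/2}\ge1$. Let $\Phi$ be the even function with $\Phi(0)=0$ and $\Phi''(z)=e^{-|z|}-\ell^{-1}e^{-|z|/\ell}$. Then $0\le\Phi\le\ell$ and $|\Phi'|\le1$. The function $\Psi(x)=N^{-2}\sum_{i<j}\Phi(x_i-x_j)$ satisfies $\sum_ia(t,x_i)\partial_i^2\Psi\ge2\lambda\cC-\Lambda/\ell$. For $|x_i-x_j|\le R$,
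\begin{align*}
 N^2|(\partial_i-\partial_j)\Psi|&\le2|\Phi'(x_i-x_j)|+\sum_{l\ne i,j}|\Phi'(x_i-x_l)-\Phi'(x_j-x_l)|\\
 &\le C\sum_{l\ne i}\big(e^{-|x_i-x_l|}+\ell^{-1}\big).
\end{align*}
By \eqref{eq:pair}, $\cL_t\Psi\ge\lambda\cC-C/\ell$ if $\fm(\mu_x)\le\eta_0$ and $\eta_0$ is small. For $K=0$ this holds everywhere. It\^o's formula bounds the expectation in question by $C(\ell+|J|/\ell)=2C\ell$.
\end{proof}

Applied to two free particles, the lemma gives, for all $q,z,\tilde z$ and $\tau>0$,
\begin{equation}\label{eq:two}
 \int_q^{q+\tau}\qv{p_{q,z}(t),\chi*p_{q,\tilde z}(t)}\dd t\le C\min(\tau,\sqrt\tau)\le C\theta(\tau).
\end{equation}

\section{Cluster expansion around dispersed configurations}\label{sec:cluster}

In this section we start the particle system at time $s$ from a deterministic dispersed configuration. We show that, at every later time, a random sample of $m$ agents has almost a product law.

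\subsection{A bilinear estimate}

A \emph{flow} is a jointly measurable family $h=(h(t))_{t>s}$ in $L^1(\R)$. The nonlinearity in the Duhamel form of \eqref{eq:FP} is the symmetric bilinear map
\[
 \cB(h,\tilde h)(t)=\frac12\int_s^t\iint h(u,y)\tilde h(u,z)K(y-z)\big(p'_{u,y}(t)-p'_{u,z}(t)\big)\dd y\dd z\dd u .
\]
Let $\cB^+(h,\tilde h)$ be the same expression with the absolute value of the integrand.

For $r>s$ and a Borel function $V\ge0$ on $(s,\infty)\times\R$, define the Kato-type norm
\[
 \sK_r(V)=\sup_{q\ge r,\ \tau>0,\ z\in\R}\ \frac1{\theta(\tau)}\int_q^{q+\tau}\qv{p_{q,z}(t),V(t)}\dd t .
\]
For a flow $h$, let $\sN_r(h)$ be the smallest $M$ such that, for all $q\ge r$, $\tau>0$ and $V\ge0$,
\[
 \|h(q)\|\le M\qquad\text{and}\qquad\int_q^{q+\tau}\qv{|h(t)|,V(t)}\dd t\le M\,\sK_q(V)\,\theta(\tau).
\]
Let $w_0\equiv1$ and $\cW=\{w_0,w_1,w_2,\omega\}$. Each $w\in\cW$ is non-increasing and satisfies $w(\tau/2)\le2w(\tau)$, and $w/\omega$ is non-decreasing. We put
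\[
 \|h\|_w=\sup_{r>s}\frac{\sN_r(h)}{w(r-s)},\qquad[h]_w=\sup_{r>s}\frac{\sK_r(\chi*|h|)}{w(r-s)} .
\]
These quantities are subadditive and increase with $|h|$.

\begin{lemma}\label{lem:bil}
Let $w,\tilde w,w\tilde w\in\cW$.
\begin{enumerate}[label=(\roman*)]
\item Every free flow $g$ satisfies $\sN_r(g)\le\|g(r)\|$.
\item Every flow $h$ satisfies $[h]_w\le C\|h\|_w$.
\item All flows $h,\tilde h$ satisfy $\|\cB^+(h,\tilde h)\|_{w\tilde w}\le C\|h\|_w[\tilde h]_{\tilde w}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $|g(t)|\le\int|g(q,z)|p_{q,z}(t)\dd z$ for $t>q$.

For (ii), fix $q\ge r$ and $z$, and let $V(t)=\chi*p_{q,z}(t)$ for $t>q$. By \eqref{eq:two} and the Markov property, $\sK_q(V)\le C$. Since $\qv{p_{q,z}(t),\chi*|h(t)|}=\qv{|h(t)|,V(t)}$, we get $\sK_r(\chi*|h|)\le C\sN_r(h)$.

For (iii), assume $\|h\|_w=[\tilde h]_{\tilde w}=1$. Write $v=w\tilde w$ and $\pi(u)=\qv{|h(u)|,\chi*|\tilde h(u)|}$. By the definitions,
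\begin{equation}\label{eq:pi}
 \int_q^{q+\tau}\pi(u)\dd u\le v(q-s)\theta(\tau),\qquad q>s,\ \tau>0 .
\end{equation}
The flow $\cB^+(h,\tilde h)$ is a superposition of the absolute values of the free flows $p'_{u,y}-p'_{u,z}$ with $|y-z|\le R$. Those started at time $u$ have total weight at most $\kappa\pi(u)\dd u$. By Lemma~\ref{lem:free}, each of them has mass at most $C\omega(t-u)$ at time $t$. Fix $r>s$ and split the $u$-integral at $r'=(r+s)/2$.

By (i), the part $u\le r'$ contributes at most $C\omega(r-r')\int_s^{r'}\pi$ to $\sN_r$. By \eqref{eq:pi}, the monotonicity of $v/\omega$ and \eqref{eq:sum},
\[
 \int_s^{r'}\pi\le\sum_{2^j\le r-s}v(2^j)\theta(2^j)\le C\,\frac{v(r-s)}{\omega(r-s)} .
\]
So this contribution is at most $Cv(r-s)$.

For the part $u>r'$, \eqref{eq:pi} gives $\int_J\pi\le2v(r-s)\theta(|J|)$ for all intervals $J\subset(r',\infty)$. Its mass at any time is therefore at most $Cv(r-s)$, by \eqref{eq:conv}. Now let $I=[q,q+\tau]$ with $q\ge r$, and let $V\ge0$. We apply (i) on each interval $I\cap[u+2^j,u+2^{j+1}]$. This bounds the integral of this part against $V$ over $I$ by
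\[
 C\,\sK_q(V)\sum_{j\in\mathbb Z}\omega(2^j)\int_{r'}^\infty\pi(u)\,\theta\big(|I\cap[u+2^j,u+2^{j+1}]|\big)\dd u .
\]
The intersection has length at most $\min(\tau,2^j)$. It is empty unless $u$ lies in an interval of length $\tau+2^j$. Hence the $u$-integral is at most
\[
 2v(r-s)\,\theta(\min(\tau,2^j))\,\theta(\tau+2^j)\le4v(r-s)\,\theta(\tau)\,\theta(2^j).
\]
We conclude with \eqref{eq:sum}.
\end{proof}

\subsection{Clusters}

Given free flows $g^1,\dots,g^N$, called \emph{leaves}, define for non-empty $A\subset[N]$
\[
 h_{\{i\}}=g^i,\qquad h_A=\sum_{\emptyset\ne A'\subsetneq A}\cB(h_{A'},h_{A\setminus A'})\quad\text{if }|A|\ge2 .
\]
The \emph{cluster} $h_A$ is a symmetric multilinear function of $(g^i)_{i\in A}$. Unless stated otherwise, the leaves are $g^i=p_{s,x_i}$ for a given $x\in\R^N$. All sums over clusters run over non-empty sets.

\begin{lemma}\label{lem:cluster}
For every $x$ and $t>s$ we have $\|h_A(t)\|\le C^{|A|}|A|!$. Moreover, there is $\eta_1>0$ such that the following holds whenever $\sup_{t>s}\fm(\mu_x^{s,t})\le\eta_1$.
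\begin{enumerate}[label=(\roman*)]
\item For all $t>s$ and all $i$,
\[
 \sum_A(2\eps)^{|A|}\|h_A(t)\|\le5,\qquad\sum_{A\ni i}(2\eps)^{|A|}\|h_A(t)\|\le C\eps .
\]
\item Let $i\ne j$ and $w,\tilde w,w\tilde w\in\cW$. Replace the leaves $i$ and $j$ by free flows $g$ and $\tilde g$ with $\|g(t)\|\le w(t-s)$ and $\|\tilde g(t)\|\le\tilde w(t-s)$ for all $t>s$. Then
\[
 \sum_{A\ni i,\ A\not\ni j}(2\eps)^{|A|}\|h_A(t)\|\le C\eps\,w(t-s),\qquad\sum_{A\ni i,j}(2\eps)^{|A|}\|h_A(t)\|\le C\eps^2(w\tilde w)(t-s).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bil}, the numbers $b_n=\max_{|A|=n}\|h_A\|_{w_0}/n!$ satisfy $b_1\le1$ and $b_n\le C\sum_{l=1}^{n-1}b_lb_{n-l}$. Comparison with the Catalan numbers gives $b_n\le(4C)^{n-1}$, which is the first claim.

Let $H_n=\sum_{|A|\le n}(2\eps)^{|A|}|h_A|$. The flow $H_1(t)=2N\eps\mu_x^{s,t}$ is free, has mass at most $4$, and satisfies $\chi*H_1\le4\eta_1$. Together with \eqref{eq:two}, this gives
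\[
 \int_q^{q+\tau}\qv{p_{q,z}(t),\chi*H_1(t)}\dd t\le C\min(\eta_1\tau,\sqrt\tau)\le C\eta_1^{\alpha/2}\theta(\tau).
\]
Hence $b:=[H_1]_{w_0}\le C\eta_1^{\alpha/2}$. The recursion gives $H_{n+1}\le H_1+\cB^+(H_n,H_n)$. By Lemma~\ref{lem:bil} and the symmetry of $\cB^+$, the numbers $e_n=\|H_n-H_1\|_{w_0}$ satisfy
\[
 e_1=0,\qquad e_{n+1}\le Cb(4+2e_n)+Ce_n^2 .
\]
If $\eta_1$ is small, induction gives $e_n\le C'b\le1$ for all $n$. So $H:=H_N$ satisfies $\|H\|_{w_0}\le5$ and $[H]_{w_0}\le C\eta_1^{\alpha/2}$. This proves the first bound in (i). After decreasing $\eta_1$, we also have
\begin{equation}\label{eq:small}
 \|2\cB^+(h,H)\|_v\le\tfrac12\|h\|_v\qquad\text{for all flows $h$ and all }v\in\cW .
\end{equation}

Now use the leaves in (ii). Let $H^i$, $H^j$ and $H^{ij}$ be the sums of $(2\eps)^{|A|}|h_A|$ over the sets $A$ with $A\cap\{i,j\}$ equal to $\{i\}$, $\{j\}$ and $\{i,j\}$, respectively. These are finite sums, so $\|H^i\|_w$, $\|H^j\|_{\tilde w}$ and $\|H^{ij}\|_{w\tilde w}$ are finite by Lemma~\ref{lem:bil}. The clusters that avoid $i$ and $j$ are unchanged. Therefore
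\[
 H^i\le2\eps|g|+2\cB^+(H^i,H),\qquad H^{ij}\le2\cB^+(H^i,H^j)+2\cB^+(H^{ij},H).
\]
By \eqref{eq:small}, $\|H^i\|_w\le4\eps$, and likewise $\|H^j\|_{\tilde w}\le4\eps$. Then Lemma~\ref{lem:bil} and \eqref{eq:small} give $\|H^{ij}\|_{w\tilde w}\le C\eps^2$. This proves (ii). The second bound in (i) follows from (ii) with the original leaves and $w=\tilde w=w_0$.
\end{proof}

By Lemma~\ref{lem:lyap}(i) we can fix $\delta>0$ and $N_0\ge n_*$ such that, for $N\ge N_0$,
\begin{equation}\label{eq:delta}
 \cD(x)\le5\delta\quad\Longrightarrow\quad\sup_{t\ge s}\fm(\mu_x^{s,t})\le\min(\eta_0,\eta_1).
\end{equation}
Below, $N_0$ is increased finitely many times, depending only on $\kappa,R,\lambda,\Lambda$.

\subsection{An approximate solution of the backward equation}

Fix $T>s$, $m\le N$ and a symmetric function $\phi\in C_c^\infty(\R^m)$ with $|\phi|\le1$. Let $\phi_N(x)$ be the average of $\phi(x_{i_1},\dots,x_{i_m})$ over all $m$-tuples of distinct indices. There are $(N)_m=N(N-1)\cdots(N-m+1)$ such tuples, and
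\begin{equation}\label{eq:fall}
 |\eps^m(N)_m-1|\le2m^2/N,\qquad\eps^m(N)_m\le2 .
\end{equation}
For $S\subset[N]$ let $Z_0(S)=1$ and
\[
 Z_n(S)=\sum_{(A_1,\dots,A_n)}\eps^{|A_1|+\dots+|A_n|}\,h_{A_1}(T)\otimes\dots\otimes h_{A_n}(T),
\]
where the sum is over ordered $n$-tuples of pairwise disjoint non-empty subsets of $S$. These objects depend on $(s,x)$. We define
\[
 \bar h=Z_1([N]),\qquad U(s,x)=\qv{Z_m([N]),\phi}.
\]
For $i\ne j$, let $U^{ij}$ be the part of $U$ that comes from tuples whose union contains both $i$ and $j$.

\begin{lemma}\label{lem:dual}
The function $U$ extends to an element of $C_b^{1,2}([0,T]\times\R^N)$ with $U(T,\cdot)=\eps^m(N)_m\phi_N$, and
\begin{equation}\label{eq:dual}
 (\partial_s+\cL_s)U=\eps\sum_{i<j}K(x_i-x_j)(\partial_i-\partial_j)U^{ij}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi_n=0$ for $n<m$. For $m\le n\le N$, let $\psi_n\in C_b^{1,2}([0,T]\times\R^n)$ solve the triangular linear system
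\begin{equation}\label{eq:hier}
 \partial_t\psi_n+\sum_ia(t,y_i)\partial_i^2\psi_n+\sum_{i\ne j}K(y_i-y_j)\partial_{y_i}\psi_{n-1}(t,y_{[n]\setminus\{j\}})=0 .
\end{equation}
The terminal values are $\psi_m(T)=m!\,\phi$ and $\psi_n(T)=0$ for $n>m$. All $\psi_n$ are symmetric.

Fix $A\subset[N]$. Let $Z^A_n(t)$ be the sum of $h_{A_1}(t)\otimes\dots\otimes h_{A_n}(t)$ over the ordered partitions of $A$ into $n$ non-empty blocks. This function is symmetric. Since $K$ is odd, the definition of $\cB$ gives
\[
 \frac{\mathrm d}{\mathrm dt}\qv{h_A,\varphi}=\qv{h_A,a\varphi''}+\qv{Z^A_2,K(y_1-y_2)\varphi'(y_1)},\qquad\varphi\in C_b^2(\R).
\]
By the product rule, for $\psi\in C_b^2(\R^n)$,
\[
 \frac{\mathrm d}{\mathrm dt}\qv{Z^A_n,\psi}=\sum_{i\le n}\qv{Z^A_n,a(t,y_i)\partial_i^2\psi}+\sum_{i\le n}\qv{Z^A_{n+1},K(y_i-y_{n+1})\partial_i\psi}.
\]
In view of \eqref{eq:hier} and symmetry, the derivative of $\sum_{n\le|A|}\frac1{n!}\qv{Z^A_n(t),\psi_n(t)}$ is a telescoping sum and vanishes. As $t\downarrow s$, the clusters with at least two elements tend to zero in $L^1$, while $h_{\{i\}}(t)\to\delta_{x_i}$ weakly. Comparing the times $s$ and $T$, we obtain $\psi_{|A|}(s,x_A)=\qv{Z^A_m(T),\phi}$. Hence
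\[
 U(s,x)=\sum_A\eps^{|A|}\psi_{|A|}(s,x_A),
\]
and $U^{ij}$ is the sum over $A\ni i,j$. This gives the regularity and the terminal value.

Write $K_{ij}=K(x_i-x_j)$ and $\psi_A=\psi_{|A|}(s,x_A)$. By \eqref{eq:hier},
\[
 (\partial_s+\cL_s)U=\sum_A\eps^{|A|}\Big(-\sum_{\substack{i,j\in A\\i\ne j}}K_{ij}\partial_i\psi_{A\setminus\{j\}}+\eps\sum_{i\in A,\ j\notin A}K_{ij}\partial_i\psi_A+\eps\sum_{\substack{i,j\in A\\i\ne j}}K_{ij}\partial_i\psi_A\Big).
\]
The first two terms cancel after summation over $A$. The third gives \eqref{eq:dual}.
\end{proof}

We write $\E_{s,x}$ for the expectation when $X$ starts from $x$ at time $s$.

\begin{proposition}\label{prop:quenched}
Let $N\ge N_0$, $m^2\le N$ and $s<T$.
\begin{enumerate}[label=(\roman*)]
\item If $\cD(x)\le4\delta$, then $\|\bar h\|\le1+C/N$.
\item If $\cD(x)\le3\delta$, then $|\E_{s,x}\phi_N(X_T)-\qv{\bar h^{\otimes m},\phi}|\le Cm^2/N$.
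\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Step 1.} Let $l\in\{3,4\}$. Suppose that, for all $s<T$ and all $x$ with $\cD(x)\le(l+1)\delta$,
\begin{equation}\label{eq:hyp}
 \|Z_n(S)\|\le C\,2^{N-|S|}\qquad\text{for }0\le n<m\text{ and }S\subset[N].
\end{equation}
We show that then
\begin{equation}\label{eq:step1}
 |\E_{s,x}\phi_N(X_T)-U(s,x)|\le Cm^2/N\qquad\text{whenever }\cD(x)\le l\delta .
\end{equation}

First let $\cD(x)\le(l+1)\delta$, so that Lemma~\ref{lem:cluster} applies. Summing first over $A_2,\dots,A_m$ and using \eqref{eq:hyp}, we get $|U(s,x)|\le C$.

Let $\fb(g,\tilde g)$ be the value of $U^{ij}$ when the leaves $i$ and $j$ are replaced by $g$ and $\tilde g$. This is a symmetric bilinear form. The indices $i$ and $j$ lie either in the same block or in two different blocks. With $A^c=[N]\setminus A$, we thus have
\begin{align*}
 \fb(g,\tilde g)={}&m\sum_{A\ni i,j}\eps^{|A|}\qv{h_A(T)\otimes Z_{m-1}(A^c),\phi}\\
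 &+m(m-1)\sum_{\substack{A\ni i,\ A'\ni j\\A\cap A'=\emptyset}}\eps^{|A|+|A'|}\qv{h_A(T)\otimes h_{A'}(T)\otimes Z_{m-2}((A\cup A')^c),\phi}.
\end{align*}
The factors $Z$ do not involve the leaves $i$ and $j$. For $g,\tilde g$ as in Lemma~\ref{lem:cluster}(ii), that lemma and \eqref{eq:hyp} give
\[
 |\fb(g,\tilde g)|\le Cm^2\eps^2(w\tilde w)(T-s).
\]
By the first bound of Lemma~\ref{lem:free} and dominated convergence, we may differentiate with respect to $x_i$ and $x_j$ under the integrals. Using the symmetry of $\fb$, we find
\[
 (\partial_i-\partial_j)U^{ij}=\fb\big(p'_{s,x_i}-p'_{s,x_j},\,p_{s,x_j}\big)+\fb\big(p'_{s,x_j},\,p_{s,x_j}-p_{s,x_i}\big).
\]
For $|x_i-x_j|\le R$, Lemma~\ref{lem:free} provides the weights $(\omega,w_0)$ in the first term and $(w_1,w_2)$ in the second. Both products equal $\omega$. Hence \eqref{eq:dual} gives
\begin{equation}\label{eq:err}
 |(\partial_s+\cL_s)U(s,x)|\le\frac{Cm^2}N\,\omega(T-s)\,\cC(x).
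\end{equation}

Now start $X$ from a point $x$ with $\cD(x)\le l\delta$, and let $\ft$ be the first time at which $\cD(X_t)=(l+1)\delta$. By \eqref{eq:delta} and Lemma~\ref{lem:lyap}(ii), the process $e^{cN\cD(X_{t\wedge\ft})}$ is a supermartingale. So $\P(\ft<\infty)\le e^{-c\delta N}$. It\^o's formula, \eqref{eq:err}, Lemma~\ref{lem:enc} and \eqref{eq:conv} give
\[
 |\E_{s,x}U(T\wedge\ft,X_{T\wedge\ft})-U(s,x)|\le\frac{Cm^2}N\int_s^T\omega(T-t)\,\E_{s,x}\big(\one_{\{t<\ft\}}\cC(X_t)\big)\dd t\le\frac{Cm^2}N .
\]
On $\{\ft<T\}$ we use $|U(\ft,X_\ft)|\le C$ and $|\phi_N|\le1$. On its complement we use the terminal value of $U$ and \eqref{eq:fall}. This proves \eqref{eq:step1}.

\textit{Step 2.} For $m=1$, condition \eqref{eq:hyp} is trivial. So \eqref{eq:step1} holds with $m=1$ and $l=4$, and gives $|\qv{\bar h,\phi}|\le1+C/N$. This proves (i).

\textit{Step 3.} Let $\cD(x)\le4\delta$, and set
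\[
 z_n=\max_{S\subset[N]}2^{-n(N-|S|)/m}\|Z_n(S)\|,\qquad0\le n\le m .
\]
Then $z_0=1$. By (i) and Lemma~\ref{lem:cluster}(i),
\[
 \|Z_1(S)\|\le1+C\eps(1+N-|S|)\le(1+C\eps)e^{C\eps(N-|S|)} .
\]
Since $m\le\sqrt N$, we have $C\eps m\le\log2$ for $N\ge N_0$. Hence $z_1\le1+C\eps$.

For $2\le n\le m$,
\[
 Z_1(S)\otimes Z_{n-1}(S)-Z_n(S)=\sum_{A\subset S}\eps^{|A|}h_A(T)\otimes\big(Z_{n-1}(S)-Z_{n-1}(S\setminus A)\big).
\]
We remove the elements $i$ of $A$ from $S$ one at a time. Each removal deletes the tuples in which one of the $n-1$ blocks, say $A'$, contains $i$. The remaining $n-2$ blocks then range over a set that misses at most $N-|S|+|A|+|A'|$ indices. Therefore
\[
 \|Z_{n-1}(S)-Z_{n-1}(S\setminus A)\|\le(n-1)z_{n-2}\,2^{n(N-|S|)/m}\,2^{|A|}\sum_{i\in A}\sum_{A'\ni i}(2\eps)^{|A'|}\|h_{A'}(T)\| .
\]
Lemma~\ref{lem:cluster}(i) gives $\sum_i\big(\sum_{A\ni i}(2\eps)^{|A|}\|h_A(T)\|\big)^2\le C\eps$. We conclude that
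\begin{equation}\label{eq:rec}
 \|Z_1(S)\otimes Z_{n-1}(S)-Z_n(S)\|\le Cn\eps\,z_{n-2}\,2^{n(N-|S|)/m}.
\end{equation}
Thus $z_n\le(1+C\eps)z_{n-1}+Cn\eps z_{n-2}$, and so $z_n\le e^{Cm^2\eps}\le C$ for all $n\le m$. In particular, \eqref{eq:hyp} holds with $l=3$, and so does \eqref{eq:step1}.

Finally, we sum \eqref{eq:rec} over $n$ with $S=[N]$ and use $\|\bar h\|^m\le C$. This gives $\|Z_m([N])-\bar h^{\otimes m}\|\le Cm^2\eps$. Together with \eqref{eq:step1}, this proves (ii).
\end{proof}

\section{Mean-field limit of the interacting particle system}\label{sec:limit}

It remains to treat the bounded time interval on which clusters may be present, and to connect it with Proposition~\ref{prop:quenched}. For a bounded Borel function $G$ on $\R^N$, let $\Delta_iG$ be the change of $G$ when the $i$-th coordinate is replaced by another value. We put
\[
 |G|_*=N\max_i\sup|\Delta_iG|+N^2\max_{i\ne j}\sup|\Delta_i\Delta_jG| .
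\]
The suprema are over all old and new values. For $L^1$-valued functions, the absolute value is replaced by the norm. For example, $|\phi_N|_*\le6m^2$.

We use McDiarmid's inequality \cite{Mc}: if $\xi$ is a function of $n$ independent variables with $|\Delta_i\xi|\le b$ for all $i$, then $\P(\xi-\E\xi\ge r)\le e^{-2r^2/(nb^2)}$. We also use the entropy inequality $\qv{\mu,f}\le\cH(\mu\,|\,\tilde\mu)+\log\qv{\tilde\mu,e^f}$, where $\cH$ is the relative entropy.

The next proposition is obtained by known methods. Its first part is in the spirit of \cite{JW,Ja}. The martingale argument for its second part follows \cite{LLN}; see also \cite{Du} for the use of such differences.

\begin{proposition}\label{prop:finite}
For every $T>0$ there is $C_T=C(T,\kappa,R,\lambda,\Lambda)$ such that, for $t\le T$ and all bounded Borel functions $G$,
\[
 \cH(f^{N,N}_t\,|\,\rho_t^{\otimes N})\le C_T,\qquad|\E G(X_t)-\E G(Y_t)|\le C_T|G|_*/N .
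\]
The first bound does not use the smoothness of $a$, $K$ and $\rho_0$.
\end{proposition}

\begin{proof}
\textit{Step 1.} Let $b_i(t,x)=\eps\sum_{j\ne i}\big(K(x_i-x_j)-(K*\rho_t)(x_i)\big)$. Let $\cH_t$ be the relative entropy of the law of $X|_{[0,t]}$ with respect to that of $Y|_{[0,t]}$. By Girsanov's theorem,
\[
 \cH_t\le\frac1{4\lambda}\sum_i\int_0^t\E\,b_i(u,X_u)^2\dd u .
\]
Given $Y^i_u$, the variable $b_i(u,Y_u)$ is an average of $N-1$ independent centred variables, each with range at most $2\kappa$. Hence $\E\exp(b_i(u,Y_u)^2/(4\kappa^2\eps))\le3$. The entropy inequality gives $\E\,b_i(u,X_u)^2\le4\kappa^2\eps(\cH_u+\log3)$. Gronwall's lemma now gives $\cH_T\le C_T$.

\textit{Step 2.} Under $\rho_t^{\otimes N}$, define $g_i(x_i)=\E(G\,|\,x_i)-\E G$ and $\tilde G=G-\E G-\sum_ig_i(x_i)$. Then $|g_i|\le|G|_*/N$, and $\tilde G$ is the sum of the martingale differences
\[
 d_i=\E(G\,|\,x_1,\dots,x_i)-\E(G\,|\,x_1,\dots,x_{i-1})-g_i(x_i).
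\]
For fixed $x_i$, the function $d_i$ of $x_1,\dots,x_{i-1}$ is centred and has differences bounded by $|G|_*/N^2$. McDiarmid's inequality gives $\|d_i\|_{L^p}\le C\sqrt p\,N^{-3/2}|G|_*$ for $p\ge2$.

Martingale differences satisfy $\|\sum_id_i\|_{L^p}^2\le(p-1)\sum_i\|d_i\|_{L^p}^2$ for $p\ge2$, see \cite[Theorem~2.1]{Rio}. So $\|\tilde G\|_{L^p}\le Cp|G|_*/N$, and hence $\E\exp(cN|\tilde G|/|G|_*)\le2$. By the entropy inequality and Step~1,
\begin{equation}\label{eq:transfer}
 |\E G(X_t)-\E G(Y_t)|\le|G|_*\big(\|f^{N,1}_t-\rho_t\|+C_T/N\big).
\end{equation}

\textit{Step 3.} Let $\varphi\in C_c^\infty(\R)$ with $|\varphi|\le1$. It\^o's formula for $\qv{p_{u,\cdot}(t),\varphi}$ gives
\[
 \qv{f^{N,1}_t-\rho_t,\varphi}=\int_0^t\big\langle f^{N,2}_u-\rho_u^{\otimes2},\,K(x_1-x_2)\qv{p'_{u,x_1}(t),\varphi}\big\rangle\dd u .
\]
The test function on the right is bounded by $C(t-u)^{-1/2}$. We apply \eqref{eq:transfer} to its average over all pairs of distinct indices, and obtain
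\[
 \|f^{N,1}_t-\rho_t\|\le C\int_0^t(t-u)^{-1/2}\big(\|f^{N,1}_u-\rho_u\|+C_T/N\big)\dd u .
\]
The singular Gronwall lemma gives $\|f^{N,1}_t-\rho_t\|\le C_T/N$. We insert this into \eqref{eq:transfer}.
\end{proof}

We can now prove the main result. Its statement refers to the original equations \eqref{eq:X} and \eqref{eq:Y}.

\begin{theorem}[Uniform-in-time propagation of chaos]\label{thm:main}
Let Assumption~\ref{ass} hold. There is a constant $C=C(\kappa,R,\lambda,\Lambda)$ such that, for every initial law $\rho_0$, every $\nu\in\R$, every $N\ge2$ and $1\le m\le N$, almost surely,
\[
 \sup_{t\ge0}\big\|\mathrm{Law}(X^1_t,\dots,X^m_t\,|\,\cF^W_t)-\rho_t^{\otimes m}\big\|\le\frac{Cm^2}N .
\]
Moreover, for every bounded Borel function $\varphi$, almost surely,
\[
 \sup_{t\ge0}\E\big(|\qv{\Pi^N_t-\rho_t,\varphi}|^2\,\big|\,\cF^W_t\big)\le\frac{C\|\varphi\|_\infty^2}N .
\]
\end{theorem}

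\begin{proof}
Translations preserve total variation. So the first claim follows once we prove, for the frozen equations and every path $\gamma$,
\begin{equation}\label{eq:goal}
 \|f^{N,m}_T-\rho_T^{\otimes m}\|\le Cm^2/N\qquad\text{for all }T\ge0 .
\end{equation}
The second claim follows from the case $m=2$. Indeed, let $\bar\varphi=\varphi-\qv{\rho_t,\varphi}$. In the conditional expectation of $N^{-2}\sum_{i,j}\bar\varphi(X^i_t)\bar\varphi(X^j_t)$, the diagonal contributes at most $4\|\varphi\|_\infty^2/N$. Each other term is at most $C\|\varphi\|_\infty^2/N$ before normalization, because $\qv{\rho_t^{\otimes2},\bar\varphi\otimes\bar\varphi}=0$.

The bound \eqref{eq:goal} is trivial if $N<N_0$ or $m^2>N$, so we exclude these cases. By exchangeability, it suffices to test against symmetric $\phi\in C_c^\infty(\R^m)$ with $|\phi|\le1$, and $\qv{f^{N,m}_T,\phi}=\E\phi_N(X_T)$. Steps 1--4 treat smooth data.

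\textit{Step 1: the restarting time.} Since $\Theta(y)\le(1+(y_1-y_2)^2/2)^{-1}$, Young's convolution inequality gives $\E\cD(Y_t)\le C\|\rho_t\|_{L^2}^2$. By Proposition~\ref{prop:disp}, there are $T_0=T_0(\kappa,R,\lambda,\Lambda)$ and a time $s\in[1,T_0]$, independent of $N$, such that $\E\cD(Y_s)\le\delta$. For $T\le s$, \eqref{eq:goal} follows from Proposition~\ref{prop:finite} with $G=\phi_N$. From now on let $T>s$.

We have $|\cD|_*\le C$. McDiarmid's inequality, followed by the entropy inequality and Proposition~\ref{prop:finite}, gives
\begin{equation}\label{eq:bad}
 \P(\cD(Y_s)>2\delta)\le e^{-cN},\qquad\P(\cD(X_s)>2\delta)\le C/N .
\end{equation}

\textit{Step 2: passage to independent starting points.} Fix a smooth function $\xi\colon\R\to[0,1]$ that equals $1$ on $(-\infty,2\delta]$ and $0$ on $[3\delta,\infty)$. Let $\hat h(x)=\xi(\cD(x))\bar h(s,x)$. We claim that
\begin{equation}\label{eq:hat}
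 \sup_x\|\hat h(x)\|\le1+C/N,\qquad|\hat h|_*\le C .
\end{equation}
The first bound is Proposition~\ref{prop:quenched}(i). For the second, consider the two or four points that enter a difference $\Delta_i\hat h$ or $\Delta_i\Delta_j\hat h$. If $\cD\ge3\delta$ at all of them, the difference vanishes. Otherwise $\cD\le4\delta$ at all of them, for $N\ge N_0$. By multilinearity, a difference in $x_i$ keeps only the clusters that contain $i$, and replaces the leaf $i$ by a free flow of mass at most $2$. Lemma~\ref{lem:cluster}(ii) then gives $\|\Delta_i\bar h\|\le C\eps$ and $\|\Delta_i\Delta_j\bar h\|\le C\eps^2$ at these points. Since $|\xi\circ\cD|_*\le C$, the product rule proves \eqref{eq:hat}.

It follows that $G(x)=\qv{\hat h(x)^{\otimes m},\phi}$ satisfies $|G|\le C$ and $|G|_*\le Cm^2$. The Markov property, Proposition~\ref{prop:quenched}(ii) and \eqref{eq:bad} give $|\E\phi_N(X_T)-\E G(X_s)|\le Cm^2/N$. Proposition~\ref{prop:finite} gives $|\E G(X_s)-\E G(Y_s)|\le Cm^2/N$. Hence
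\begin{equation}\label{eq:mix}
 \big\|f^{N,m}_T-\E\,\hat h(Y_s)^{\otimes m}\big\|\le Cm^2/N .
\end{equation}

\textit{Step 3: factorization.} Let $F,\tilde F$ be bounded $L^1$-valued functions of the independent variables $Y^1_s,\dots,Y^N_s$, and let $d_iF$, $d_i\tilde F$ be their Doob martingale differences. Then
\[
 \big\|\E(F\otimes\tilde F)-\E F\otimes\E\tilde F\big\|=\Big\|\sum_i\E(d_iF\otimes d_i\tilde F)\Big\|\le\sum_i\sup\|\Delta_iF\|\,\sup\|\Delta_i\tilde F\| .
\]
For $F=\hat h$ and $\tilde F=\hat h^{\otimes n}$ with $n<m$, the right-hand side is at most $Cn/N$ by \eqref{eq:hat}. Summing over $n$ and using \eqref{eq:mix}, we obtain
\begin{equation}\label{eq:prod}
 \big\|f^{N,m}_T-(\E\,\hat h(Y_s))^{\otimes m}\big\|\le Cm^2/N .
\end{equation}

\textit{Step 4: identification of the limit.} Let $\Gamma_n(x)=\eps^n\sum_{|A|=n}h_A(T)$, so that $\bar h=\sum_{n\le N}\Gamma_n$. We have $\E\Gamma_n(Y_s)=\eps^n(N)_n\,r_n$, where
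\[
 r_n=\frac1{n!}\,\E\,h_{[n]}(T)\quad\text{with the leaves }p_{s,Y^1_s},\dots,p_{s,Y^n_s}.
\]
The function $r_n$ does not depend on $N$. By Lemma~\ref{lem:cluster}, $\|\Gamma_n\|\le C^n$ everywhere, and $\|\Gamma_n\|\le5\cdot2^{-n}$ where $\xi(\cD)\ne0$. So \eqref{eq:bad} gives
\[
 \big\|\E\big(\xi(\cD(Y_s))\Gamma_n(Y_s)\big)-\eps^n(N)_n\,r_n\big\|\le C^ne^{-cN}.
\]
Letting $N\to\infty$ shows that $\|r_n\|\le5\cdot2^{-n}$. Thus $r=\sum_{n\ge1}r_n$ converges in $L^1$. We use the last display and \eqref{eq:fall} for $n\le\log_2N$, and the geometric bounds for larger $n$. This gives
\[
 \|\E\,\hat h(Y_s)-r\|\le\sum_{n\le\log_2N}\Big(C^ne^{-cN}+\frac{10\,n^2\,2^{-n}}N\Big)+10\sum_{n>\log_2N}2^{-n}\le\frac CN .
\]
With \eqref{eq:hat} and \eqref{eq:prod}, we get $\|f^{N,m}_T-r^{\otimes m}\|\le Cm^2/N$. For fixed $T$, Proposition~\ref{prop:finite} shows that $f^{N,1}_T\to\rho_T$ as $N\to\infty$. Since $r$ does not depend on $N$, we have $r=\rho_T$. This proves \eqref{eq:goal} for smooth data.

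\textit{Step 5: general data.} Mollify $a$ in $(t,x)$, mollify $K$ with an even kernel, and approximate $\rho_0$ weakly by smooth compactly supported densities. The approximations satisfy our assumptions with $2R$ in place of $R$, and the coefficients converge boundedly and almost everywhere. For fixed $N$, the laws of the particle systems converge weakly. This is the standard stability of non-degenerate martingale problems, which follows from tightness, Krylov's estimate and uniqueness in law; see \cite[Section~11.3]{SV}.

The entropy bound of Proposition~\ref{prop:finite}, subadditivity of the entropy and Pinsker's inequality give $\|f^{N,1}_T-\rho_T\|\le C_TN^{-1/2}$. This holds with one constant for all approximations and for the original data. Hence the approximating laws $\rho_T$ also converge weakly to the original one. Total variation is lower semicontinuous under weak convergence, so \eqref{eq:goal} passes to the limit.
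\end{proof}

The proof also covers opinions on several topics, as long as the idiosyncratic noise acts on each topic separately. This includes constant scalar $\sigma$ in every dimension.

\begin{corollary}
Consider \eqref{eq:X} and \eqref{eq:Y} in $\R^d$. Let $k\colon\R^d\to\R^d$ be odd and Borel with $|k(x)|\le\kappa\one_{\{|x|\le R\}}$, and let $\nu$ be a constant matrix. Let
\[
 \sigma(t,x)=\operatorname{diag}\big(\sigma_1(t,x^1),\dots,\sigma_d(t,x^d)\big),
\]
where each $\sigma_l$ satisfies Assumption~\ref{ass}(ii). Then Theorem~\ref{thm:main} holds with a constant that also depends on $d$.
\end{corollary}

\begin{proof}
The free transition density is a tensor product of one-dimensional ones. By the product rule, Lemma~\ref{lem:free} holds with each partial derivative in place of $p'$.

We apply Sections~\ref{sec:FP} and~\ref{sec:particles} to the first coordinates, and define $\chi$, $\fm$, $\cD$ and $\cC$ through these coordinates. The first component $K^1$ of $K$ is odd and satisfies $|K^1(x)|\le\kappa\one_{\{|x^1|\le R\}}$, so \eqref{eq:pair} still holds. The first marginal $\bar\rho$ of $\rho$ solves $\partial_t\bar\rho=\partial_x^2(a_1\bar\rho+\Sigma)$, where $a_1$ is the frozen coefficient of the first coordinate and
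\[
 \Sigma(x)=\iint_{y^1<x<z^1}K^1(z-y)\rho(y)\rho(z)\dd y\dd z .
\]
This function satisfies \eqref{eq:stress} with $\bar\rho$ in place of $\rho$. Lemma~\ref{lem:leak} uses only the bounds on the drift and on the diffusion coefficient. Hence all results of these two sections remain valid.

In Sections~\ref{sec:cluster} and~\ref{sec:limit}, products of $K$ with derivatives become scalar products with gradients, and the estimates are applied to each of the $d$ components.
\end{proof}

\begin{remark}
The order $1/N$ is optimal in both parts of Theorem~\ref{thm:main}. At $t=0$ the mean-square error equals $\mathrm{Var}_{\rho_0}(\varphi)/N$.

For total variation, take the Hegselmann--Krause force with $\sigma=1$, $\nu=0$ and $\rho_0=\delta_0$. Then $\sum_iX^i=\sum_iB^i$. Comparing second moments by It\^o's formula gives
\[
 (N-1)\,\E(X^1_1X^2_1)=\int_0^1\E\big((X^1_t-X^2_t)k(X^1_t-X^2_t)\big)\dd t .
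\]
The right-hand side has a positive limit as $N\to\infty$, whereas $\qv{\rho_1^{\otimes2},x_1x_2}=0$. Lacker's bound for bounded forces \cite{La23} gives $\cH(f^{N,2}_1\,|\,\rho_1^{\otimes2})\le C/N^2$, so the Hellinger distance is at most $C/N$. All moments are bounded uniformly in $N$. By the Cauchy--Schwarz inequality, the region $|x_1x_2|>L$ therefore contributes at most $C/(LN)$ to $\qv{f^{N,2}_1-\rho_1^{\otimes2},x_1x_2}$. Choosing $L$ large, we obtain $\|f^{N,2}_1-\rho_1^{\otimes2}\|\ge c/N$ for all large $N$.
\end{remark}

\begin{thebibliography}{WLEC17}

\bibitem[BDJ24]{BDJ} D.~Bresch, M.~Duerinckx, and P.-E.~Jabin, \emph{A duality method for mean-field limits with singular interactions}, arXiv:2402.04695.

\bibitem[CF16]{CF} M.~Coghi and F.~Flandoli, \emph{Propagation of chaos for interacting particles subject to environmental noise}, Ann. Appl. Probab. \textbf{26} (2016).

\bibitem[CGYZ23]{CGYZ} J.~A.~Carrillo, D.~G\'omez-Castro, Y.~Yao, and C.~Zeng, \emph{Asymptotic simplification of aggregation-diffusion equations towards the heat kernel}, Arch. Ration. Mech. Anal. \textbf{247} (2023).

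\bibitem[CNP23]{CNP} L.~Chen, P.~Nikolaev, and D.~J.~Pr\"omel, \emph{Hegselmann--Krause model with environmental noise}, arXiv preprint, 2023.

\bibitem[CRT26]{CRT} N.~Cazacu, A.~Richard, and M.~Toma\v{s}evi\'c, \emph{Uniform-in-time propagation of chaos for singular $L^k$ interaction kernels with rates}, arXiv:2610.15852.

\bibitem[DEGS22]{DEGS} A.~Durmus, A.~Eberle, A.~Guillin, and K.~Schuh, \emph{Sticky nonlinear SDEs and convergence of McKean--Vlasov equations without confinement}, arXiv:2201.07652.

\bibitem[DT21]{DT} F.~Delarue and A.~Tse, \emph{Uniform in time weak propagation of chaos on the torus}, arXiv:2104.14973.

\bibitem[Due21]{Du} M.~Duerinckx, \emph{On the size of chaos via Glauber calculus in the classical mean-field dynamics}, Comm. Math. Phys. \textbf{382} (2021).

\bibitem[GGP24]{GGP} J.~Grass, A.~Guillin, and C.~Poquet, \emph{Sharp propagation of chaos for McKean--Vlasov equation with non constant diffusion coefficient}, arXiv:2410.20874.

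\bibitem[GM97]{GM} C.~Graham and S.~M\'el\'eard, \emph{Stochastic particle approximations for generalized Boltzmann models and convergence estimates}, Ann. Probab. \textbf{25} (1997).

\bibitem[HK02]{HK} R.~Hegselmann and U.~Krause, \emph{Opinion dynamics and bounded confidence: models, analysis and simulation}, J. Artif. Soc. Soc. Simul. \textbf{5} (2002).

\bibitem[Jab19]{Ja} J.-F.~Jabir, \emph{Rate of propagation of chaos for diffusive stochastic particle systems via Girsanov transformation}, arXiv:1907.09096.

\bibitem[JM26]{JM} N.~Jiang and R.~Mo, \emph{Quantitative propagation of chaos for particle systems with bounded kernels and multiplicative noise}, arXiv:2604.11084.

\bibitem[JW18]{JW} P.-E.~Jabin and Z.~Wang, \emph{Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels}, Invent. Math. \textbf{214} (2018).

\bibitem[KJ26]{KJ} N.~Khoury and P.-E.~Jabin, \emph{Quantitative estimates for mean-field limits and correlation functions through a duality framework}, arXiv:2605.02058.

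\bibitem[Lac18]{La18} D.~Lacker, \emph{On a strong form of propagation of chaos for McKean--Vlasov equations}, Electron. Commun. Probab. \textbf{23} (2018).

\bibitem[Lac23]{La23} D.~Lacker, \emph{Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions}, Probab. Math. Phys. \textbf{4} (2023).

\bibitem[LLF23]{LLF} D.~Lacker and L.~Le~Flem, \emph{Sharp uniform-in-time propagation of chaos}, Probab. Theory Related Fields \textbf{187} (2023).

\bibitem[LLN20]{LLN} T.~S.~Lim, Y.~Lu, and J.~Nolen, \emph{Quantitative propagation of chaos in a bimolecular chemical reaction-diffusion model}, SIAM J. Math. Anal. \textbf{52} (2020).

\bibitem[LSU68]{LSU} O.~A.~Lady\v{z}enskaja, V.~A.~Solonnikov, and N.~N.~Ural'ceva, \emph{Linear and quasilinear equations of parabolic type}, American Mathematical Society, 1968.

\bibitem[McD89]{Mc} C.~McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics, Cambridge University Press, 1989.

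\bibitem[Nas58]{Na} J.~Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. \textbf{80} (1958).

\bibitem[Nik24]{Ni} P.~Nikolaev, \emph{Quantitative relative entropy estimates for interacting particle systems with common noise}, arXiv:2407.01217.

\bibitem[PPS19]{PPS} T.~Paul, M.~Pulvirenti, and S.~Simonella, \emph{On the size of chaos in the mean field dynamics}, Arch. Ration. Mech. Anal. \textbf{231} (2019).

\bibitem[Rio09]{Rio} E.~Rio, \emph{Moment inequalities for sums of dependent random variables under projective conditions}, J. Theoret. Probab. \textbf{22} (2009).

\bibitem[RS23]{RS23} M.~Rosenzweig and S.~Serfaty, \emph{Global-in-time mean-field convergence for singular Riesz-type diffusive flows}, Ann. Appl. Probab. \textbf{33} (2023).

\bibitem[RS24]{RS24} M.~Rosenzweig and S.~Serfaty, \emph{Relative entropy and modulated free energy without confinement via self-similar transformation}, arXiv:2402.13977.

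\bibitem[SV79]{SV} D.~W.~Stroock and S.~R.~S.~Varadhan, \emph{Multidimensional diffusion processes}, Springer, 1979.

\bibitem[Ver81]{Ve} A.~Yu.~Veretennikov, \emph{On strong solutions and explicit formulas for solutions of stochastic integral equations}, Math. USSR Sb. \textbf{39} (1981).

\bibitem[WLEC17]{WLEC} C.~Wang, Q.~Li, W.~E, and B.~Chazelle, \emph{Noisy Hegselmann--Krause systems: phase transition and the $2R$-conjecture}, J. Stat. Phys. \textbf{166} (2017).

\end{thebibliography}

\end{document}
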